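\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\renewcommand{\qedsymbol}{{\bf Q.E.D.}}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{\bf A short proof of Lu's theorem on dynamical $r$-matrices
and homogeneous Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Cartan subgroup of a complex simple Lie group $G$ with a
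quasi-triangular Poisson Lie structure. A theorem of J.-H. Lu says that the
values of classical dynamical $r$-matrices produce exactly the homogeneous
Poisson structures on $G/H$. Earlier proofs go through a classification or
through a general existence theorem for the dynamical Yang-Baxter equation.
We give a proof that needs neither. The $r$-matrix belonging to a Poisson
structure is written down in terms of solutions of $u''=\kappa^2u$, and it is
verified by differentiating a single cubic expression. The argument covers
every coupling constant, needs no zero weight hypothesis on the constant
$r$-matrix, and applies to $K/T$ as well.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec_intro}

The subject of this paper is the correspondence, discovered by Lu \cite{lu},
between Poisson homogeneous spaces and solutions
$r:\fh^*\to\fg\otimes\fg$ of the {\it Classical Dynamical Yang-Baxter Equation}
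(CDYBE)
\[
\Alt(dr)+[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.
\]
Here $\fg$ is the Lie algebra of a connected complex simple Lie group $G$, and
$\fh$ is that of a Cartan subgroup $H$. A constant $r$-matrix $r_0$ gives a
Poisson Lie structure $\pi_G$ on $G$. According to the main theorem of
\cite{lu}, each value $r(\lambda)$ of a dynamical $r$-matrix with the same
symmetric part as $r_0$ gives a $(G,\pi_G)$-homogeneous Poisson structure on
$G/H$, namely the projection of
\[
g\longmapsto R_gr_0-L_gr(\lambda),
\]
and if $r_0$ has weight zero there are no others.

The last assertion is the difficult one. A homogeneous Poisson structure
amounts to a family of numbers $a_\alpha=-a_{-\alpha}$, indexed by the roots,
such that
\[
a_\alpha a_\beta+a_\beta a_\gamma+a_\gamma a_\alpha+\kappa^2=0
\qquad\text{when }\alpha+\beta+\gamma=0,
\]
where $2\kappa$ is the coupling constant. Lu finds all solutions of this system
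and recognizes them in the list of Etingof and Varchenko \cite{ev}. A second
approach, due to Karolinsky and Stolin \cite{ks} and completed in \cite{kmst},
treats the $a_\alpha$ as an initial value. It then appeals to the existence
theorem for formal solutions of the CDYBE proved by Schiffmann \cite{sch} and by
Etingof and Schiffmann \cite{es}. The initial value point of view is also found
in Liu and Xu \cite{lx}.

We adopt that point of view, but solve the initial value problem directly. The
coefficients of our $r$-matrix are
\[
\frac{u'(t)}{u(t)}\bigg|_{t=\la\alpha,\lambda\ra},
\qquad\text{where}\quad u''=\kappa^2u,\quad u(0)=1,\quad u'(0)=a_\alpha .
\]
The differential part of the CDYBE holds by construction. The algebraic part
holds at $\lambda=0$, and after clearing denominators its left hand side has
derivative zero. This conservation law (Lemma \ref{lem_key}) takes the place of
both the classification and the existence theorem, and it is the simplification
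offered here. The two other lemmas are known, and we include their short proofs.
Beyond these we use only the root space decomposition and the standard formulas
for Schouten brackets of invariant fields on a Lie group.

In Section \ref{sec_cdybe} the CDYBE is written in components. Section
\ref{sec_GH} contains the proof of Lu's theorem, followed by a closer comparison
with earlier proofs. In Section \ref{sec_KT} we deduce the compact version.

\section{The Classical Dynamical Yang-Baxter Equation in components}
\label{sec_cdybe}

Let $\la\,,\,\ra$ denote the Killing form of $\fg$ and the form it induces on
$\fh^*$, and let $\Omega\in(S^2\fg)^{\fg}$ be the corresponding tensor. Fix
$\varepsilon\in\C$, possibly zero, and put $\kappa=\varepsilon/2$. We regard
$\wedge^k\fg$ as the space of skew-symmetric tensors. For
$s=\sum_ib_i\otimes c_i\in\fg\otimes\fg$, put
\[
\CYB(s)=\sum_{i,j}\bigl([b_i,b_j]\otimes c_i\otimes c_j
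+b_i\otimes[c_i,b_j]\otimes c_j+b_i\otimes b_j\otimes[c_i,c_j]\bigr).
\]

\begin{dfn}[\cite{fel,ev}]
\label{dfn_r}
A {\it classical dynamical $r$-matrix} for $(\fg,\fh)$ with coupling constant
$\varepsilon$ is a function $r=\kappa\Omega+A$, with
$A:\fh^*\to(\wedge^2\fg)^{\fh}$ meromorphic, such that
$\Alt(dr)+\CYB(r)=0$. Here
\[
\Alt(dr)=\sum_i\Bigl(x_i^{(1)}\frac{\partial r^{23}}{\partial x_i}
+x_i^{(2)}\frac{\partial r^{31}}{\partial x_i}
+x_i^{(3)}\frac{\partial r^{12}}{\partial x_i}\Bigr),
\]
where $\{x_i\}$ is a basis of $\fh$, also viewed as coordinates on $\fh^*$.
A {\it quasi-triangular $r$-matrix} with coupling constant $\varepsilon$ is an
element $r_0=\kappa\Omega+\Lambda$, with $\Lambda\in\wedge^2\fg$, such that
$\CYB(r_0)=0$.
\end{dfn}

We use the Killing form to view tensors as multilinear forms on $\fg$, and to
view $s\in\fg\otimes\fg$ also as an operator, by $s(x,y)=\la x,sy\ra$. Thus
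$\Omega$ is the identity operator. The form
\[
\omega(x,y,z)=\la[x,y],z\ra
\]
is alternating and $G$-invariant. Pairing the definition of $\CYB(s)$ with
$x\otimes y\otimes z$ gives
\[
\CYB(s)(x,y,z)=\omega(x,sy,sz)-\omega(s^{21}x,y,sz)+\omega(s^{21}x,s^{21}y,z).
\]
For $A\in\wedge^2\fg$, substitute $s=\kappa+A$ and $s^{21}=\kappa-A$. The six
terms linear in $\kappa$ cancel in pairs, leaving
\begin{equation}
\label{eq_cyb}
\begin{split}
\CYB(\kappa\Omega+A)(x,y,z)={}&\omega(Ax,Ay,z)+\omega(x,Ay,Az)\\
&+\omega(Ax,y,Az)+\kappa^2\omega(x,y,z).
\end{split}
\end{equation}
In particular $\CYB(\kappa\Omega+A)=\CYB(A)+\kappa^2\omega$, and this form is
alternating. If $r=\kappa\Omega+A$ depends on $\lambda\in\fh^*$, then
\begin{equation}
\label{eq_alt}
\Alt(dr)(x,y,z)=\partial_xA(y,z)+\partial_yA(z,x)+\partial_zA(x,y),
\end{equation}
where $\partial_x$ is the derivative in the direction
$\la x,\cdot\ra|_{\fh}\in\fh^*$. This form is alternating too.

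\begin{nota}
Let $\Sigma$ be the set of roots. Choose root vectors $E_\alpha$ with
$\la E_\alpha,E_{-\alpha}\ra=1$, and let $\fm=\fh^\perp$ be their span. Note that
$\partial_x=0$ for $x\in\fm$. Put $t_\alpha(\lambda)=\la\alpha,\lambda\ra$.
A family $\phi=(\phi_\alpha)_{\alpha\in\Sigma}$ of numbers or functions is
{\it odd} if $\phi_{-\alpha}=-\phi_\alpha$, and in that case we write
\[
A_\phi=\sum_{\alpha\in\Sigma}\phi_\alpha\,E_\alpha\otimes E_{-\alpha}.
\]
The elements of $(\wedge^2\fm)^{\fh}$ are exactly the $A_\phi$ for odd families
of numbers $\phi$.
\end{nota}

The following equations are familiar from \cite{ev} and \cite[Section 5]{sch}.

\begin{lem}
\label{lem_comp}
Let $\phi$ be an odd family of meromorphic functions on $\fh^*$, possibly
constant, and let $r=\kappa\Omega+A_\phi$.

1) $\CYB(r)$ vanishes on $\fm\times\fm\times\fm$ if and only if
\begin{equation}
\label{eq_Q}
\phi_\alpha\phi_\beta+\phi_\beta\phi_\gamma+\phi_\gamma\phi_\alpha+\kappa^2=0
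\quad\text{for all }\alpha,\beta,\gamma\in\Sigma
\text{ with }\alpha+\beta+\gamma=0.
\end{equation}

2) $r$ is a classical dynamical $r$-matrix if and only if \eqref{eq_Q} holds and
\begin{equation}
\label{eq_R}
d\phi_\alpha=(\kappa^2-\phi_\alpha^2)\,dt_\alpha
\quad\text{for all }\alpha\in\Sigma.
\end{equation}
\end{lem}

\begin{proof}
Let $x,y,z\in\fg$ be non-zero vectors of weights
$\alpha,\beta,\gamma\in\Sigma\cup\{0\}$, and put $\phi_0=0$. The operator
$A_\phi$ multiplies a vector of weight $\alpha$ by $\phi_\alpha$, so
\eqref{eq_cyb} becomes
\[
\CYB(r)(x,y,z)=
(\phi_\alpha\phi_\beta+\phi_\beta\phi_\gamma+\phi_\gamma\phi_\alpha+\kappa^2)
\,\omega(x,y,z).
\]
Both $\CYB(r)$ and $\Alt(dr)$ are $\fh$-invariant, so we need only consider
$\alpha+\beta+\gamma=0$. If all three weights are zero, both forms vanish on
$(x,y,z)$. If none is zero, then $\Alt(dr)(x,y,z)=0$, while $\omega(x,y,z)\ne0$
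because $[\fg_\alpha,\fg_\beta]=\fg_{-\gamma}$. This case gives \eqref{eq_Q} and
proves 1). Up to order and scalars, the remaining triples are
$(h,E_\alpha,E_{-\alpha})$ with $h\in\fh$. As
$A_\phi(E_\alpha,E_{-\alpha})=-\phi_\alpha$, the CDYBE on such a triple reads
\[
-\partial_h\phi_\alpha+(\kappa^2-\phi_\alpha^2)\,\alpha(h)=0.
\]
Since $\partial_ht_\alpha=\alpha(h)$, this is \eqref{eq_R}.
\end{proof}

\section{$r$-matrices and Poisson structures on $G/H$}
\label{sec_GH}

\subsection{The main theorem}

All tensor fields in this section are holomorphic. For $X\in\wedge^k\fg$, let
$X^L$ and $X^R$ be the left and right invariant fields on $G$ equal to $X$ at
the identity. For $X,Y\in\wedge^2\fg$, their Schouten brackets are given by the
standard formulas (see \cite{dr})
\begin{equation}
\label{eq_schouten}
[X^L,X^L]=2\CYB(X)^L,\quad [X^R,X^R]=-2\CYB(X)^R,\quad [X^R,Y^L]=0.
\end{equation}
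Fix a quasi-triangular $r$-matrix $r_0=\kappa\Omega+\Lambda$, and give $G$ the
Poisson Lie structure $\pi_G=\Lambda^R-\Lambda^L$. Let $p:G\to G/H$ be the
projection. A Poisson structure $\pi$ on $G/H$ is
{\it $(G,\pi_G)$-homogeneous} \cite{dr2} when the action
$G\times G/H\to G/H$ is a Poisson map. With $\sigma_q(g)=gq$, this means
\begin{equation}
\label{eq_action}
\pi(gq)=g_*\pi(q)+(\sigma_q)_*\pi_G(g)
\qquad\text{for all }g\in G,\ q\in G/H.
\end{equation}

\begin{thm}[Lu]
\label{thm_main}
For a classical dynamical $r$-matrix $r=\kappa\Omega+A$ and a point $\lambda$ at
which it is regular, put
\[
\pi_{r(\lambda)}=p_*\bigl(\Lambda^R-A(\lambda)^L\bigr).
\]

1) This is a well-defined Poisson structure on $G/H$.

2) It is $(G,\pi_G)$-homogeneous.

3) Each $(G,\pi_G)$-homogeneous Poisson structure on $G/H$ equals
$\pi_{r(\lambda)}$ for some such $r$ and $\lambda$. One may take $\lambda=0$.
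\end{thm}

This is \cite[Theorem 3.3]{lu}, where 3) is stated for $r_0$ of weight zero.
That this hypothesis can be dropped is known from \cite{ks,kmst}.

We begin by translating the geometry into linear algebra; compare
\cite[Lemma 3.4]{lu} and \cite[Section 2.1]{kmst}. Since
$p\circ R_g=\sigma_{gH}$, the field $\Lambda^R$ projects to the field
$\bar\Lambda(q)=(\sigma_q)_*\Lambda$ on $G/H$. An element
$A\in(\wedge^2\fg)^{\fh}$ is fixed by the connected group $H$, so $A^L$ projects
to a $G$-invariant field. Hence $\pi_A=p_*(\Lambda^R-A^L)$ is well-defined.

\begin{lem}
\label{lem_geom}
1) Each $\pi_A$ satisfies \eqref{eq_action}. Conversely, a bi-vector field
satisfying \eqref{eq_action} equals $\pi_A$ for a unique
$A\in(\wedge^2\fm)^{\fh}$.

2) For $A\in(\wedge^2\fg)^{\fh}$, the field $\pi_A$ is Poisson if and only if
$\CYB(\kappa\Omega+A)$ vanishes on $\fm\times\fm\times\fm$.
\end{lem}

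\begin{proof}
1) From $\sigma_q\circ R_g=\sigma_{gq}$ and $\sigma_q\circ L_g=g\circ\sigma_q$ we
get
\[
(\sigma_q)_*\pi_G(g)=\bar\Lambda(gq)-g_*\bar\Lambda(q).
\]
So \eqref{eq_action} says precisely that $\bar\Lambda-\pi$ is $G$-invariant.
Evaluation at $eH$ identifies the $G$-invariant bi-vector fields with
$(\wedge^2(\fg/\fh))^H\cong(\wedge^2\fm)^{\fh}$, and 1) follows.

2) Since $\CYB(r_0)=0$, we have $\CYB(\Lambda)=-\kappa^2\omega$. Also
$\omega^R=\omega^L$. Hence, by \eqref{eq_schouten},
\[
[\pi_A,\pi_A]=2p_*\bigl(\CYB(A)^L-\CYB(\Lambda)^R\bigr)
=2p_*\CYB(\kappa\Omega+A)^L .
\]
This vanishes exactly when $\CYB(\kappa\Omega+A)$ has image zero in
$\wedge^3(\fg/\fh)$. The Killing form identifies $(\fg/\fh)^*$ with $\fm$, which
gives 2).
\end{proof}

\begin{proof}[Proof of 1) and 2) of Theorem \ref{thm_main}]
By \eqref{eq_alt}, $\Alt(dr)$ vanishes on $\fm\times\fm\times\fm$. By the CDYBE,
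so does $\CYB(r(\lambda))$. Now apply Lemma \ref{lem_geom} to $A(\lambda)$.
\end{proof}

For 3) we must produce an $r$-matrix with a prescribed value. Given an odd
family of numbers $a=(a_\alpha)$, define entire functions on $\fh^*$ by
\[
u_\alpha=\cosh(\kappa t_\alpha)+a_\alpha\frac{\sinh(\kappa t_\alpha)}{\kappa},
\qquad
v_\alpha=\kappa\sinh(\kappa t_\alpha)+a_\alpha\cosh(\kappa t_\alpha),
\]
where $\sinh(\kappa t)/\kappa$ stands for $t$ if $\kappa=0$. They satisfy
\begin{equation}
\label{eq_uv}
du_\alpha=v_\alpha\,dt_\alpha,\qquad dv_\alpha=\kappa^2u_\alpha\,dt_\alpha,
\qquad u_\alpha(0)=1,\qquad v_\alpha(0)=a_\alpha .
\end{equation}

\begin{lem}
\label{lem_key}
If $a$ satisfies \eqref{eq_Q}, then
\[
r_a=\kappa\Omega+\sum_{\alpha\in\Sigma}\frac{v_\alpha}{u_\alpha}\,
E_\alpha\otimes E_{-\alpha}
\]
is a classical dynamical $r$-matrix, regular at $0$, with
$r_a(0)=\kappa\Omega+A_a$.
\end{lem}

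\begin{proof}
The function $\phi_\alpha=v_\alpha/u_\alpha$ is meromorphic on $\fh^*$ and regular
at $0$, with value $a_\alpha$. The family $\phi$ is odd, because
$u_{-\alpha}=u_\alpha$ and $v_{-\alpha}=-v_\alpha$. The quotient rule and
\eqref{eq_uv} give \eqref{eq_R}. By Lemma \ref{lem_comp}, only \eqref{eq_Q}
remains.

Let $\alpha+\beta+\gamma=0$. Multiplied by $u_\alpha u_\beta u_\gamma$, the left
hand side of \eqref{eq_Q} is the entire function
\[
W=v_\alpha v_\beta u_\gamma+u_\alpha v_\beta v_\gamma+v_\alpha u_\beta v_\gamma
+\kappa^2u_\alpha u_\beta u_\gamma .
\]
When we differentiate using \eqref{eq_uv}, the forms $dt_\alpha$, $dt_\beta$,
$dt_\gamma$ all receive the same coefficient:
\[
dW=\bigl(v_\alpha v_\beta v_\gamma
+\kappa^2(v_\alpha u_\beta u_\gamma+u_\alpha v_\beta u_\gamma
+u_\alpha u_\beta v_\gamma)\bigr)\,d(t_\alpha+t_\beta+t_\gamma).
\]
But $t_\alpha+t_\beta+t_\gamma=0$. So $W$ is constant, and
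\[
W=W(0)=a_\alpha a_\beta+a_\beta a_\gamma+a_\gamma a_\alpha+\kappa^2=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of 3) of Theorem \ref{thm_main}]
By Lemma \ref{lem_geom} and part 1) of Lemma \ref{lem_comp}, a
$(G,\pi_G)$-homogeneous Poisson structure $\pi$ equals $\pi_{A_a}$ for an odd
family of numbers $a$ satisfying \eqref{eq_Q}. By Lemma \ref{lem_key},
$\pi=\pi_{r_a(0)}$.
\end{proof}

\subsection{The $r$-matrices $r_a$}

The proof is now complete. It is also explicit: $A_a$ is the element
$\bar\Lambda(eH)-\pi(eH)$ of $\wedge^2(\fg/\fh)\cong\wedge^2\fm$, and the
coefficient of $E_\alpha\otimes E_{-\alpha}$ in $r_a$ is computed from the single
number $a_\alpha$.

\begin{exam}
The one formula $\phi_\alpha=v_\alpha/u_\alpha$ contains the constant,
trigonometric and rational coefficients of \cite{ev}:
\[
\phi_\alpha=
\begin{cases}
\pm\kappa & \text{if } a_\alpha=\pm\kappa,\\
\kappa\coth(\kappa t_\alpha+c) & \text{if }\kappa\neq0\text{ and }
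a_\alpha=\kappa\coth c,\\
a_\alpha/(1+a_\alpha t_\alpha) & \text{if }\kappa=0.
\end{cases}
\]
A classification has to determine which roots fall under which case, and how
the constants $c$ for different roots are related. Neither question arises in
the proof above.
\end{exam}

\begin{rem}
On each line through $0$, \eqref{eq_R} is an ordinary differential equation.
Hence $r_a$ is the only dynamical $r$-matrix with values in
$\kappa\Omega+\wedge^2\fm$ that is regular at $0$ and equals $\kappa\Omega+A_a$
there. So $r\mapsto\pi_{r(0)}$ is a bijection from the dynamical $r$-matrices
with values in $\kappa\Omega+\wedge^2\fm$ that are regular at $0$ onto the
$(G,\pi_G)$-homogeneous Poisson structures on $G/H$. Compare \cite{lx,ks}.
\end{rem}

\subsection{Comparison with earlier proofs}

The proofs in \cite{lu,ks,kmst} all contain a reduction like Lemma
\ref{lem_geom}. The system \eqref{eq_Q} also occurs in the work of Donin,
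Gurevich and Shnider \cite{dgs} on invariant brackets on semisimple orbits.
What differs from one proof to another is the passage from a solution of
\eqref{eq_Q} to an $r$-matrix.

Lu \cite[Lemma 3.6]{lu} solves \eqref{eq_Q} for $\varepsilon\neq0$. She places
the set $\{\alpha:a_\alpha=\kappa\}$ inside a system of positive roots, carries
out three inductions on the height of a root, and then quotes \cite{ev} for the
fact that the resulting expression satisfies the CDYBE. A variant based on
parabolic sets of roots is given in \cite[Section 2.2]{kmst}. These arguments
also yield normal forms for the Poisson structures. Normal forms are not part of
Theorem \ref{thm_main}, and we do not derive them. Our proof involves no positive
roots, no Weyl group and no induction, and it quotes no result of \cite{ev}.

The proofs in \cite{ks} and \cite[Theorem 8]{kmst} are brief because this step
is delegated to \cite[Theorem 3]{es}, which corrects and extends
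\cite[Theorem 3]{sch}. That theorem applies to much more general pairs of Lie
algebras. It is proved by showing, through calculations in $\fg^{\otimes4}$, that
the differential part of the CDYBE is a consistent system whose flows preserve
the algebraic part. The outcome is a formal power series, whereas Theorem
\ref{thm_main} requires a meromorphic function on $\fh^*$. Parmentier and Pujol
\cite{pp} later found explicit analytic solutions in the setting of Lie
quasi-bialgebras. Lemma \ref{lem_key} is the Cartan case of the existence
theorem, and its plan is Schiffmann's. Here, however, consistency and meromorphy
are visible from the formula, and preservation of the algebraic part is the
identity $dW=0$.

Finally, for $\varepsilon\ne0$, Schiffmann \cite[Section 5.2]{sch} describes
solutions by their Cayley transforms. These are isomorphisms between
subquotients of $\fg$ that depend exponentially on $\lambda$. Liu and Xu
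\cite{lx} recover the Cayley transform from Dirac structures in a Courant
algebroid. They prove that a Lagrangian subalgebra of $\fg\oplus\fg$ meeting the
diagonal in $\fh$ extends uniquely to a family governed by a dynamical
$r$-matrix. The Cayley transform is the nearest relative of our conservation law
that we know of, since
\[
v_\alpha\pm\kappa u_\alpha=(a_\alpha\pm\kappa)e^{\pm\kappa t_\alpha},\qquad
2\kappa W=\prod_{\delta}(v_\delta+\kappa u_\delta)
-\prod_{\delta}(v_\delta-\kappa u_\delta),
\]
with $\delta$ running over $\alpha,\beta,\gamma$. In working with $W$ one never
divides by $\phi_\alpha\pm\kappa$ or by $\kappa$. For this reason no subquotients
appear, and the case $\varepsilon=0$ needs no separate treatment. The
substitution $\phi=u'/u$ itself is the classical linearization of a Riccati
equation.

\section{$r$-matrices and Poisson structures on $K/T$}
\label{sec_KT}

Let $K\subset G$ be a compact real form such that $T=K\cap H$ is a maximal torus
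of $K$, and let $\fk$ and $\ft$ be their Lie algebras. Suppose that the
skew-symmetric part $\Lambda$ of $r_0$ lies in $\wedge^2\fk$, and give $K$ the
Poisson Lie structure $\pi_K=\Lambda^R-\Lambda^L$. This covers the structures on
$K$ considered in \cite[Section 4]{lu}. Tensor fields are now real and smooth,
and $p$ is the projection $K\to K/T$.

\begin{thm}[{\cite[Theorem 4.1]{lu}}]
The $(K,\pi_K)$-homogeneous Poisson structures on $K/T$ are exactly the fields
$p_*(\Lambda^R-A(\lambda)^L)$, where $r=\kappa\Omega+A$ is a classical dynamical
$r$-matrix for $(\fg,\fh)$ that is regular at $\lambda$ and has
$A(\lambda)\in\wedge^2\fk$.
\end{thm}

\begin{proof}
Lemma \ref{lem_geom} holds, with the same proof, when $G$, $H$, $\fm$ are
replaced by $K$, $T$, $\fk\cap\fm$. Note that
$\CYB(\kappa\Omega+A)=\CYB(A)-\CYB(\Lambda)$ lies in $\wedge^3\fk$ for
$A\in\wedge^2\fk$. Since $\fk\cap\fm$ spans $\fm$ over $\C$, this form vanishes
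on $\fk\cap\fm$ if and only if it vanishes on $\fm$. As before, it follows that
the fields in the statement are homogeneous Poisson structures.

Conversely, a homogeneous Poisson structure equals $\pi_A$ for some
$A\in(\wedge^2(\fk\cap\fm))^{\ft}\subset(\wedge^2\fm)^{\fh}$. Then $A=A_a$, and
$a$ satisfies \eqref{eq_Q} by Lemma \ref{lem_comp}. By Lemma \ref{lem_key} we may
take $r=r_a$ and $\lambda=0$.
\end{proof}

\noindent{\small Statements and sections are cited by their numbers in the arXiv
versions.}

\end{document}
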